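# The Schur–Horn problem for normal operators: exact carpenter theorems and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the multivariable carpenter conjecture of Massey and Ravichandran for every masa in every II₁ factor, and deduce an exact Schur–Horn theorem for commuting tuples. In $B(H)$ we extend Kadison's theorem on diagonals of projections to any finite number of orthogonal projections, outside a bounded boundary layer. This gives a converse to Arveson's index theorem for normal operators. For unrestricted normal matrices we show that the diagonal problem is universal. Every compact semialgebraic set is an affine section of the set of diagonals of a normal matrix, and recognizing diagonals is complete for the existential theory of the reals.

## 1. Introduction

Let $\mathcal D(T)$ be the set of diagonals of an operator $T$ in all orthonormal bases of a separable complex Hilbert space. For self-adjoint $T$ this set is described by the theorems of Schur–Horn [H], Kadison [K] and Bownik–Jasper [BJ]. The remaining kernel problem is treated in the recent preprints [BJ3, Z].

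Jasper, Loreaux and Weiss [JLW] determined the diagonals of the class of all unitaries, and observed that work on the diagonals of a *given normal operator* had almost entirely stalled. The best previous results are as follows.

* **Matrices.** The set $\mathcal D(N)$ need not be convex [H]. Williams [W] described it for normal $3\times3$ matrices. Larger sizes are open (see [BJ, II, §1]).
* **Finite spectrum in $B(H)$.** Arveson [A] found an index obstruction, and showed that there are further, unidentified obstructions even for three-point spectrum. Müller and Tomilov [MT] proved that a sequence in the interior of the essential numerical range is a diagonal if its distances to the boundary have infinite sum. That hypothesis excludes every sequence for which Arveson's index is defined.
* **II₁ factors.** Ravichandran [R] proved the one-variable carpenter and Schur–Horn theorems. Kennedy–Skoufranis [KS] and Massey–Ravichandran [MR] proved approximate theorems for normal operators and commuting tuples. For general masas, [MR] obtains exact diagonals when both the tuple and the diagonal have finite spectrum, and conjectures the exact multivariable carpenter theorem.

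A *POVM* is a finite tuple of positive operators with sum $1$. It is a *PVM* if its members are projections. Write $[k]=\{1,\dots,k\}$, and let $\Delta_k$ be the simplex of probability vectors, with vertices $\delta_j$.

### II₁ factors

Let $\mathcal A$ be a masa in a II₁ factor $(\mathcal M,\tau)$, and let $E$ be the trace-preserving conditional expectation onto $\mathcal A$.

**Theorem A.** *For every POVM $(a_1,\dots,a_k)$ in $\mathcal A$ there is a PVM $(P_1,\dots,P_k)$ in $\mathcal M$ with $E(P_j)=a_j$. Consequently, any positive contractions $x_1,\dots,x_n\in\mathcal A$ are the conditional expectations of commuting projections.*

The second sentence is the conjecture of [MR, §1]. For self-adjoint tuples, $a\prec S$ means that $a=D(S)$ for some unital positive trace-preserving linear map $D$ on $\mathcal M$. Every tuple $E(USU^*)$ with $U$ unitary has this property.

**Theorem B.** *Let $S$ be a commuting self-adjoint $n$-tuple in $\mathcal M$, and let $a\in\mathcal A^n$ satisfy $a\prec S$. For every $0\le t<1$ there is a unitary $U\in\mathcal M$ with*
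$$E(USU^*)=t\,a+(1-t)\tau(S).$$
*If $S$ has finite joint spectrum, this also holds for $t=1$.*

In general the case $t=1$ is false, even for the norm-closed orbit [MR, §1.1].

### Type I factors

Call a sequence $x$ in $[0,1]$ *critical* if $\sum_i\min(x_i,1-x_i)<\infty$. In that case put
$$\operatorname{ind}x=\sum_{x_i<1/2}x_i-\sum_{x_i\ge1/2}(1-x_i)\in\mathbb R/\mathbb Z .$$
Kadison's theorem [K] says that $x$ is the diagonal of a projection if and only if it is not critical or $\operatorname{ind}x=0$.

Let $I$ be finite or countable, and let $p=(p_i)_{i\in I}$ take values in $\Delta_k$. Put
$$p(S)=\Big(\sum_{j\in S}p_{ij}\Big)_{i\in I}\quad(S\subset[k]),\qquad \beta(p)=\sum_{i\in I}\min_j p_{ij}.$$
A POVM $X$ on $\ell^2(I)$ has *diagonal* $p$ if $\langle X_je_i,e_i\rangle=p_{ij}$.

**Theorem C.** *For each $k\ge2$ there is a finite constant $C_k$ with the following property. If $\beta(p)\ge C_k$, then $p$ is the diagonal of a PVM if and only if*
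$$\operatorname{ind}p(S)=0\quad\text{whenever $p(S)$ is critical.}\tag{K}$$

Arveson's problem concerns a normal operator $N$ whose spectrum $X$ is the vertex set of a convex polygon $\Pi$, all multiplicities being infinite. Let $\Lambda$ be the additive group generated by $X-X$. For a sequence $d$ in $\Pi$, put $b(d)=\sum_n\operatorname{dist}(d_n,\partial\Pi)$.

For each $n$ choose a point $d_n'\in\partial\Pi$ nearest to $d_n$, a side containing $d_n'$, and the endpoint $x_n$ of that side nearest to $d_n'$. Call a side *active* if $\sum|d_n'-x_n|=\infty$, summed over the indices assigned to it. Let $V\subset\mathbb C$ be the real span of the directions of the active sides.

**Theorem D.** *If $b(d)=\infty$, then $d\in\mathcal D(N)$. If $b(d)<\infty$, the following conditions are necessary for $d\in\mathcal D(N)$:*

* *(a) each vertex equals $x_n$ for infinitely many $n$, or lies on an active side;*
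* *(b) the sum $\sum_n(d_n-x_n)$, which converges absolutely in $\mathbb C/V$, lies in the image of $\Lambda$.*

*There is a constant $C(X)$ such that (a) and (b) are sufficient whenever $C(X)\le b(d)<\infty$ if and only if $\Lambda$ is discrete.*

When $V=0$, condition (b) is Arveson's index condition. The group $\Lambda$ is discrete for every triangle, every parallelogram and every polygon with rational vertices. For these spectra, Arveson's unidentified obstructions occur only when $b(d)<C(X)$.

### Normal matrices in general

**Theorem E.** *For every compact semialgebraic set $\Sigma\subset\mathbb R^m$ there are a normal $n\times n$ matrix $N$ with simple spectrum and an injective affine map $d:\mathbb R^m\to\mathbb C^n$ such that*
$$d(\xi)\in\mathcal D(N)\iff\xi\in\Sigma .$$
*Moreover, deciding whether $d\in\mathcal D(\operatorname{diag}\lambda)$, given $d,\lambda\in\mathbb Q[i]^n$, is $\exists\mathbb R$-complete, and in particular NP-hard.*

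Here $\exists\mathbb R$ is the class of problems reducible in polynomial time to real solvability of integer polynomial systems. Unless NP = coNP, diagonals of normal matrices therefore cannot be characterized by any family of inequalities that are individually of polynomial size and checkable in polynomial time. The Schur–Horn and Thompson inequalities are families of that kind.

We do not optimize $C_k$, and we do not characterize the region $\beta<C_k$. Remark 8 shows that this region is NP-hard already for $k=4$.

## 2. The Fourier matrix

Let $F=L^{-1/2}(\omega^{il})_{i,l\in\mathbb Z/L}$, where $\omega$ is a primitive $L$-th root of unity. The following lemma is due to Tadej and Życzkowski [TZ]. We include the short proof.

**Lemma 1.** *For prime $L$, the map $\Phi(U)=(|U_{il}|^2)$ from $U(L)$ to the affine space of real matrices with all row and column sums $1$ is a submersion at $F$.*

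*Proof.* The derivative of $\Phi(Fe^X)_{il}$ at $X=0$ is $\frac2L\operatorname{Re}\sum_m\omega^{i(m-l)}X_{ml}$, where $X^*=-X$. Suppose a real matrix $h$ annihilates its range, and put $\hat h_l(\xi)=\sum_ih_{il}\omega^{i\xi}$.

Testing with $X_{ml}=z$ and $X_{lm}=-\bar z$ gives $\hat h_l(\xi)=\hat h_{l+\xi}(\xi)$. Since $L$ is prime, $\hat h_l(\xi)$ is independent of $l$ for $\xi\ne0$. Thus $h_{il}=u_i+v_l$, so $h$ annihilates the whole tangent space of the target. ∎

## 3. Proofs of Theorems A and B

We realize the diagonal exactly on one corner at a time and pass a remainder to smaller corners, in the spirit of [R]. The next lemma keeps the remainders of different projections on orthogonal supports.

**Lemma 2.** *Let $c\in\Delta_k$ have positive entries, and let $L$ be a prime with $Lc_j\ge6k$ for all $j$. There is $\eta>0$ with the following property.*

*Let $\mathcal N$ be a unital C\*-algebra. For $2\le j\le k$, $i\in[L]$ and $h\in[4]$, let $a_{ij},b_{jh}\in\mathcal N$ be self-adjoint, with*
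$$\|a_{ij}-c_j\|\le\eta,\qquad \|b_{jh}-s_j\|\le\eta$$
*for some scalars $s_j\in[0,1]$. Then there are a unitary $U\in M_L(\mathcal N)$, positive contractions $t_j\in\mathcal N$, and diagonal matrices $D_2,\dots,D_k$ such that*
$$(UD_jU^*)_{ii}=a_{ij}.$$
*The $D_j$ occupy disjoint sets of diagonal positions. The entries of $D_j$ in its positions are $b_{j1},\dots,b_{j4},t_j,t_j$ and some copies of $1$.*

*Proof.* First fix $s$. Choose integers $n_j\ge0$ and numbers $t_j^0\in[\frac14,\frac34]$ with
$$4s_j+2t_j^0+n_j=Lc_j .$$
Give $D_j$ exactly $n_j$ ones. At most $6(k-1)+L-Lc_1<L$ positions are occupied. Consider
$$\Psi(X,t,b)=\big((Fe^XD_je^{-X}F^*)_{ii}\big)_{i,j},\qquad X^*=-X.$$
At $(0,t^0,s)$ its $(i,j)$ entry is $c_j$.

For $\mathcal N=\mathbb C$ we have $\Psi_{ij}=\sum_l\Phi(Fe^X)_{il}(D_j)_{ll}$. Let $y\in\mathbb R^L$ have sum zero. By Lemma 1 we can vary $\Phi$, to first order, by $y$ in a column occupied by $t_j$ and by $-y$ in an unoccupied column. This changes only $\Psi_{\cdot j}$, by $t_j^0y$. Varying $t_j$ adds constants to $\Psi_{\cdot j}$. So the derivative in $(X,t)$ is onto.

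For general $\mathcal N$, the skew-adjoint part of $M_L(\mathcal N)$ is $\mathfrak u(L)\otimes_{\mathbb R}\mathcal N_{sa}$. The derivative at the scalar base point is the scalar derivative tensored with the identity. It therefore has a right inverse whose norm is bounded independently of $\mathcal N$. The first two derivatives of $\Psi$ are also locally bounded independently of $\mathcal N$.

The implicit function theorem now gives $\eta_s>0$, independent of $\mathcal N$, such that data within $2\eta_s$ of $(c,s)$ admit a solution with $\|t_j-t_j^0\|\le\frac14$. Compactness of $[0,1]^{k-1}$ gives a uniform $\eta$. ∎

**Proof of Theorem A.** Apply Lemma 2 in each relatively open face of $\Delta_k$, and cover that face by countably many of the resulting balls. Joint spectral projections of $(a_j)$ then split $1$ into countably many corners, which we treat separately. In each corner delete the $a_j$ that vanish there. We may thus assume $k\ge2$ and $\|a_j-c_j\|\le\eta$, with $c,L,\eta$ as in Lemma 2.

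*Nodes.* A node $G$ consists of $L$ orthogonal projections $e_{G,i}\in\mathcal A$ of equal trace $u_G$, with sum $e_G$. Choose matrix units with these diagonal projections. Then $e_G\mathcal Me_G=M_L(\mathcal N_G)$ and $a_je_G=\operatorname{diag}(a_{ij})_i$.

Given positive contractions $b_{jh}\in\mathcal N_G$ as in Lemma 2, we obtain, for $j\ge2$,
$$X_{G,j}=UD_jU^*=B_{G,j}\oplus T_{G,j}\oplus R_{G,j},\qquad e_{G,i}X_{G,j}e_{G,i}=a_je_{G,i}.\tag{1}$$
Here $B_{G,j}$ comes from the four entries $b_{jh}$ and acts on a projection $g_{G,j}$ of trace $4u_G$. The operator $T_{G,j}$ comes from the two entries $t_j$ and acts on a projection $f_{G,j}$ of trace $2u_G$. The operator $R_{G,j}$ is a projection. All the projections $g_{G,j},f_{G,j},R_{G,j}$, for $j\geq2$, are mutually orthogonal.

*The tree.* Start with one node having $u_G=1/(2L)$ and $b_{jh}=0$. Suppose a node $G$ has been treated. For each $j$, refine the spectral resolution of $T_{G,j}$ to an increasing chain of projections $f_j(\theta)$ that commute with it and have trace $2u_G\theta$, for $0\le\theta\le1$. Partition $[0,1]$ into finitely many intervals so that every $T_{G,j}$ is within $\eta$ of a scalar on each corresponding increment.

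For each interval, of length $\vartheta$, create a child $H$ with $u_H=\vartheta u_G/2$, orthogonal to all earlier nodes. Generation $n\ge1$ has total trace $2^{-n}$. So there is always room for the children, and $\sum_Ge_G=1$.

Fix $j$, let $f$ be the increment of $f_j$ over this interval, and put $T=T_{G,j}f$. Split $f$ into four increments of trace $u_H$. Transport the four restrictions of $1-T$ to $\mathcal N_H$ by partial isometries, and use them as $b_{j1},\dots,b_{j4}$ at $H$. There is then a partial isometry $w$ from $f$ onto $g_{H,j}$ with $B_{H,j}=w(1-T)w^*$. Hence
$$Q_{H,j}=T+B_{H,j}+w(T-T^2)^{1/2}+(T-T^2)^{1/2}w^*$$
is a subprojection of $f+g_{H,j}$.

*The PVM.* All the projections $R_{G,j}$ and $Q_{H,j}$ are mutually orthogonal. Put
$$P_j=\sum_GR_{G,j}+\sum_HQ_{H,j}\quad(j\ge2),\qquad P_1=1-\sum_{j\ge2}P_j.$$
For $j\ge2$ we have $e_GP_je_G=X_{G,j}$. By (1), $E(P_j)=a_j$ for $j\geq 2$, and hence also for $j=1$.

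For the last assertion, apply this to the POVM $a_J=\prod_{m\in J}x_m\prod_{m\notin J}(1-x_m)$, indexed by $J\subset[n]$. The commuting projections $\sum_{J\ni m}P_J$ have expectations $x_m$. ∎

**Proof of Theorem B.** Write $a=D(S)$. Replacing $D$ by $E\circ D$, assume $D$ maps into $\mathcal A$.

If $S=\sum_j\lambda_jQ_j$ has finite spectrum, apply Theorem A to $(D(Q_j))_j$. The resulting PVM has the same traces as $(Q_j)$, so it is unitarily conjugate to it. This proves the case $t=1$.

Now let $t<1$. Affine relations among the coordinates of $S$ are inherited by $a$. So we may assume that $\tau(S)=0$ and that these coordinates are linearly independent.

Let $Q_1,\dots,Q_k$ be the nonzero spectral projections for a fine Borel partition of the joint spectrum. Put
$$\lambda_j=\frac{\tau(SQ_j)}{\tau(Q_j)}\in\mathbb R^n,\qquad S'=\sum_j\lambda_jQ_j,\qquad \Gamma=\sum_j\tau(Q_j)\lambda_j\lambda_j^{\mathsf T}.$$
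As the mesh tends to zero, $\|S-S'\|\to0$ and $\Gamma$ tends to the invertible covariance matrix of $S$. So for small mesh the elements
$$y_j=tD(Q_j)+\tau(Q_j)\Big(1-t+t\,(\Gamma^{-1}\lambda_j)\cdot D(S-S')\Big)\in\mathcal A$$
are positive. Since $\tau(S')=0$, they satisfy
$$\sum_jy_j=1,\qquad\tau(y_j)=\tau(Q_j),\qquad\sum_j\lambda_jy_j=ta.$$

We use the theorem of Wen, Fang and Yao [WFY]: for finitely many elements $x$ of a II₁ factor, there is a finite partition of $1$ into projections $q$ with $qxq=\tau(x)q$ for all these $x$. Apply it in each $Q_j\mathcal MQ_j$, and subdivide to obtain common proportions $\theta_r$. This gives
$$Q_j=\sum_rQ_{jr},\qquad\tau(Q_{jr})=\theta_r\tau(Q_j),\qquad Q_{jr}SQ_{jr}=\lambda_jQ_{jr}.$$

Lyapunov's convexity theorem gives a partition $(e_r)$ of $1$ in $\mathcal A$ with $\tau(y_je_r)=\theta_r\tau(y_j)$ for all $j,r$. Theorem A gives a PVM $(P_{jr})_j$ in $e_r\mathcal Me_r$ with $E(P_{jr})=y_je_r$. The traces match, so some unitary $U$ satisfies $UQ_{jr}U^*=P_{jr}$ for all $j,r$.

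Since $S$ commutes with the $Q_j$, we get $e_rUSU^*e_r=\sum_j\lambda_jP_{jr}$. Hence $E(USU^*)=\sum_j\lambda_jy_j=ta$. ∎

## 4. Proof of Theorem C

Necessity is Kadison's theorem applied to $\sum_{j\in S}P_j$. For sufficiency we first realize any $p$ by a POVM that is a PVM outside a subspace of bounded dimension. We then use $\beta(p)\ge C_k$ to absorb that subspace.

### 4.1. A continuous carpenter construction

We need a version of the Horn–Kadison construction that depends continuously on the diagonal.

**Lemma 3.** *To each finite or infinite sequence $t$ in $[0,1]$ one can assign a positive contraction $Y$ with diagonal $t$ and $\operatorname{rank}(Y-Y^2)\le1$. Each entry of $Y$ is a continuous function of finitely many $t_n$. If $t$ is not critical, then $Y$ is a projection.*

*Proof.* We construct corners $Y_n$ and vectors $w_n$ with $Y_n-Y_n^2=w_nw_n^*$, starting from the empty matrix. This identity implies that $0\le Y_n\le1$, with at most one eigenvalue in $(0,1)$. Let $\sigma$ be the fractional part of $s=t_1+\dots+t_n$. Then $Y_nw_n=\sigma w_n$ and $\|w_n\|^2=\sigma(1-\sigma)$.

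Write $x=t_{n+1}$ and $\epsilon=(-1)^{\lfloor s\rfloor}$. Put
$$(\gamma,z)=\begin{cases}\big(\frac{x}{1-\sigma},\ \epsilon\sqrt{x(1-\sigma-x)}\big)&\text{if }\sigma+x\le1,\\[3pt] \big(\frac{1-x}{\sigma},\ -\epsilon\sqrt{(1-x)(\sigma+x-1)}\big)&\text{if }\sigma+x>1,\end{cases}$$
and
$$Y_{n+1}=\begin{pmatrix}Y_n&\epsilon\sqrt\gamma\,w_n\\ \epsilon\sqrt\gamma\,w_n^*&x\end{pmatrix},\qquad w_{n+1}=\begin{pmatrix}\sqrt{1-\gamma}\,w_n\\ z\end{pmatrix}.$$
The required identity follows from $\epsilon\sqrt\gamma(1-\sigma-x)=z\sqrt{1-\gamma}$ and $x-x^2-\gamma\sigma(1-\sigma)=z^2$.

Continuity needs checking only where $s$ is an integer $m$. There $w_n=0$, and $z$ has the limit $(-1)^m\sqrt{x(1-x)}$ from both sides.

In the infinite case $Y_n\to Y$ strongly and $w_n\to w$ weakly, so $Y-Y^2=ww^*$. Since $\gamma\ge\min(x,1-x)$ at every step, $w=0$ when $t$ is not critical. ∎

### 4.2. Packets

Fix a prime $L\ge2k^2$ and a small $\eta=\eta(k)\le1/(2L)$. Let $o\in[k]$ and $S\subset[k]\setminus\{o\}$. A *packet of kind $(o,S)$* is a set $G$ of $L$ indices such that:

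* for $i\in G$, the entry $p_{io}$ is a largest entry of $p_i$;
* for $i\in G$, the entries of $p_i$ in $S$ are at least as large as those outside $S\cup\{o\}$, which we call *minor*;
* $0<p_{ij}\le(1+\eta)p_{i'j}$ for $i,i'\in G$ and $j\in S$.

The packet is *full* if $S\cup\{o\}=[k]$. Call $q=(q_{ij})_{i\in G,j\in S}$ *admissible* if $|q_{ij}-p_{ij}|\le\eta p_{ij}$. For $j\in S$ put
$$n_j=\Big\lceil\sum_{i\in G}p_{ij}\Big\rceil+1\ \ge2,\qquad m_{Gj}=\sum_{i\in G}q_{ij}\ \le n_j-\tfrac12 .$$

**Lemma 4.** *If $\eta$ is small enough, there are orthonormal vectors $u_G$ and $u_{Gjl}$ ($j\in S$, $l\in[n_j]$) in $\ell^2(G)$, depending continuously on admissible $q$, with*
$$|u_G(i)|^2=1/L,\qquad |u_{Gjl}(i)|^2=q_{ij}/m_{Gj}.$$

*Proof.* Since $p_{io}\ge1/k$, the number of vectors is at most $1+L(1-1/k)+2(k-1)\le L-1$. Use the prescribed squared moduli as columns of an $L\times L$ matrix. Fill it with identical further columns so that all row sums are $1$. All column sums are then $1$ as well.

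As $\eta\to0$, this matrix tends uniformly to $\Phi(F)$. Apply a continuous local section of $\Phi$, which exists by Lemma 1. ∎

**Lemma 5.** *There is $A=A(k)$ such that $I$ is a disjoint union of packets and at most $A$ other indices, and the sum of all minor entries is at most $A$.*

*Proof.* Fix a decreasing ordering of the entries of each $p_i$. Say that $x$ has *scale* $m$ if $(1+\eta)^{-m-1}<x\le(1+\eta)^{-m}$.

Proceed in stages $s=k,k-1,\dots,1$. At stage $s$, consider the remaining indices whose $s$ largest entries are positive. Classify them by the positions and scales of those entries. Divide each class into packets with $|S|=s-1$, leaving fewer than $L$ indices over.

After stage $s$, the $s$-th largest entries at the remaining indices have sum at most
$$A_0=L\,k!\sum_{m\ge0}(m+1)^k(1+\eta)^{-m}.$$
So all minor entries have sum at most $kA_0$. Largest entries are at least $1/k$, so at most $kA_0$ indices remain at the end. ∎

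### 4.3. Bounded defect

For a positive contraction $X$ with $X-X^2$ of finite rank, let $\kappa(X)\in\mathbb R/\mathbb Z$ be the sum of its eigenvalues in $(0,1)$. We need three facts.

1. If $X-X'$ has finite rank, then $\kappa(X)-\kappa(X')=\operatorname{tr}(X-X')$. This holds because a finite-rank difference of projections has integer trace.
2. If $X$ has a critical diagonal $x$, then $\kappa(X)=\operatorname{ind}x$. To see this, dilate $X$ to a projection by adding a diagonal entry $1-\sigma$ for each eigenvalue $\sigma\in(0,1)$, and apply Kadison's theorem.
3. A POVM $X$ is the direct sum of a PVM and a POVM $B$ on a space of dimension at most $\sum_j\operatorname{rank}(X_j-X_j^2)$. Indeed, each $1-X_j$ is injective on the complement of $\bigoplus_j\ker(1-X_j)$. When this dimension is finite, $\kappa(X_j)=\operatorname{tr}B_j$ modulo $\mathbb Z$.

**Proposition 6.** *There is $r=r(k)\ge1$ with the following property. Let $p$ be arbitrary, and let $\alpha\in(\mathbb R/\mathbb Z)^k$ satisfy $\sum_{j\in S}\alpha_j=\operatorname{ind}p(S)$ whenever $p(S)$ is critical. Then $p$ is the diagonal of a POVM that is the direct sum of a PVM and a POVM $B$ in dimension at most $r$, with $\operatorname{tr}B_j\equiv\alpha_j$.*

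*Proof.* Apply Lemma 5 and put $\delta=\eta^2/(9k)$. Set aside the indices outside packets, and the packets whose minor entries have sum greater than $\delta/2$. This removes boundedly many indices, on which we use the diagonal POVM.

Divide the other packets greedily into boundedly many *families*. In each family the packets have the same kind and the same numbers $n_j$, and the minor entries have total sum at most $\delta$. All bounds depend only on $k$.

*One family.* Let $J$ be its set of indices and $(o,S)$ its kind. Call $j\in S$ *free* if $\sum_{i\in J}p_{ij}=\infty$. Take as parameters an array $(q_{ij})_{i\in J,j\in S}$ with
$$\big|\sqrt{q_{ij}}-\sqrt{p_{ij}}\big|\le\tfrac\eta3\sqrt{p_{ij}},\tag{2}$$
and numbers $s_j\in[0,1]$ for free $j$. Put $s_j=0$ for the other $j\in S$. Condition (2) makes $q$ admissible on every packet.

For $j\in S$, apply Lemma 3 to the sequence consisting of $s_j$ followed by the numbers $m_{Gj}/n_j$. Delete the first row and column to obtain $Y_j'$, and put
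$$Y_j=\sum_{l\le n_j}\sum_{G,G'}Y_j'(G,G')\,u_{Gjl}u_{G'jl}^*.$$
The $Y_j$ are positive contractions with orthogonal ranges and diagonals $q_{\cdot j}$. They depend weakly continuously on the parameters, and $\operatorname{rank}(Y_j-Y_j^2)\le2L$.

If $j$ is free, the sequence used is not critical, because $m_{Gj}/n_j\le1-1/(2L)$. Lemma 3 then gives a projection, and Fact 1 gives $\kappa(Y_j)=-n_js_j$.

For minor $j$, let $X_j=v_jv_j^*$ with $v_j=(\sqrt{p_{ij}})_{i\in J}$. Let $Z$ be the sum of these operators, so that $\operatorname{tr}Z\le\delta$. Put $T=(1-Z)^{1/2}$ and
$$X_j=TY_jT\quad(j\in S),\qquad X_o=T\Big(1-\sum_{j\in S}Y_j\Big)T.$$
Then $X$ is a POVM. Since $\operatorname{rank}(1-T)\le k$, the ranks of the $X_j-X_j^2$ are bounded in terms of $k$.

Let $x_{ij}=\langle X_je_i,e_i\rangle$. We have $(1-T)^2\le Z^2\le\delta Z$, so for $j\in S$,
$$\big|\sqrt{x_{ij}}-\sqrt{q_{ij}}\big|\le\|(1-T)e_i\|\le\sqrt{k\delta p_{ij}}=\tfrac\eta3\sqrt{p_{ij}}.$$
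Choose any numbers $\gamma_j\in[0,1)$ for free $j$. The map
$$\sqrt{q_{ij}}\mapsto\sqrt{p_{ij}}+\sqrt{q_{ij}}-\sqrt{x_{ij}},\qquad s_j\mapsto\frac{2-\gamma_j-\operatorname{tr}(ZY_j)}{n_j}$$
is a continuous self-map of a product of compact intervals. By the Schauder–Tychonoff theorem it has a fixed point. At that point $X$ has diagonal $p|_J$, and for free $j$ Fact 1 gives
$$\kappa(X_j)=-n_js_j-\operatorname{tr}(ZY_j)=\gamma_j.$$
For the other $j\ne o$ we have $\kappa(X_j)=\sum_{i\in J}p_{ij}$. Also $\sum_j\kappa(X_j)=0$. Thus varying $\gamma_j$ changes the vector $\kappa(X)$ by an arbitrary multiple of $\delta_j-\delta_o$.

*All families.* Now let $X$ be the direct sum of all these POVMs. By Fact 3 it remains only to arrange $\kappa(X)=\alpha$.

Form a graph on $[k]$ by joining $o$ to $j$ whenever $j$ is free in a family of kind $(o,S)$. For each component $K$, the sequence $p(K)$ is critical. By Fact 2, $\alpha-\kappa(X)$ has sum zero on $K$. It is therefore a combination of the edge vectors $\delta_j-\delta_o$, and a suitable choice of the $\gamma_j$ removes it. ∎

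### 4.4. Absorption

Put $M=4k^4r^3$.

**Lemma 7.** *Let $B$ be a POVM on $\mathbb C^{r'}$ with $r'\le r$. Let $c\in\Delta_k$ satisfy $c_j\ge1/(2k)$ and $\operatorname{tr}B_j+Mc_j\in\mathbb Z$ for all $j$. Then some PVM on $\mathbb C^{r'}\oplus\mathbb C^M$ has first corner $B$ and all its last $M$ diagonal entries equal to $c$.*

*Proof.* The isometry $x\mapsto(B_j^{1/2}x)_j$ dilates $B$ to a PVM $P'$ on $\mathbb C^{r'}\oplus\mathbb C^\rho$, where $\rho=(k-1)r'$, with all ranks $r'$. Let $B'$ be its second corner. The off-diagonal entries of each $B_j'$ have modulus at most $1/2$.

We construct a PVM $P''$ on the coordinates $\rho+1,\dots,M$, with ranks $\operatorname{tr}B_j+Mc_j-r'$. These ranks have sum $M-\rho$, and each is at least $k\rho^2$.

Number the triples $(a,b,j)$ with $a<b\le\rho$ and $j<k$ by distinct integers $1\le\nu\le k\rho^2$. For each triple, use the two coordinates $a+\nu\rho$ and $b+\nu\rho$, which are at most $M$. On them, let $P_j''$ be a rank-one projection with upper right entry $-B_j'(a,b)$, and let $P_k''$ be its complement. Assign the unused coordinates individually to reach the required ranks.

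The $M\times M$ matrix $B_j'\oplus P_j''$ has trace $Mc_j$. Its entries sum to zero along each diagonal other than the main one: for $j<k$ by construction, and for $j=k$ because the $k$ matrices sum to $1$. So it has constant diagonal $c_j$ in the Fourier basis of $\mathbb C^M$. Take $P'\oplus P''$ with this basis. ∎

**Completion of the proof.** Assume (K) and
$$\beta(p)\ge C_k:=2A+2kM(L+1/\eta).$$
Apply Lemma 5. For a full packet put $\mu_G=\min_{i\in G,\,j}p_{ij}$. Then $\sum_GL\mu_G\ge(\beta(p)-2A)/2$, and each term is at most $L$.

So for some $o$ there are disjoint finite collections $\mathcal R_1,\dots,\mathcal R_M$ of full packets of kind $(o,[k]\setminus\{o\})$, each with $\sum L\mu_G\ge1/\eta$. Let $R$ be the set of all their indices. Choose $0\le\theta_G\le\eta\mu_G$ with $\sum_{G\in\mathcal R_m}L\theta_G=1$ for each $m$.

Since $M\ge k^2$, there is $c\in\Delta_k$ with
$$c_j\ge\frac1{2k},\qquad Mc_j\equiv\sum_{i\in R}p_{ij}\pmod 1.$$
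Apply Lemma 4 with the admissible values $q_{ij}=p_{ij}-\theta_Gc_j$, for $i\in G$ and $j\ne o$.

Each sum $\sum_Gm_{Gj}$ is an integer. So the fractional parts of the $m_{Gj}$ form the diagonal of a projection. Place this projection on the vectors $u_{Gjl}$ with $l=\lfloor m_{Gj}\rfloor+1$, and add the projection onto the $u_{Gjl}$ with smaller $l$. This gives orthogonal projections $Y_j$, for $j\ne o$, with diagonals $q_{\cdot j}$. They annihilate the unit vectors
$$g_m=\sum_{G\in\mathcal R_m}\sqrt{L\theta_G}\,u_G,$$
which have disjoint supports. Let $Y_o$ complete them to a PVM on $\ell^2(R)\ominus\operatorname{span}\{g_m\}$.

By (K), Proposition 6 applies on $I\setminus R$ with $\alpha=-\sum_{i\in R}p_i$. It gives a PVM and a remainder $B$ with $\operatorname{tr}B_j+Mc_j\in\mathbb Z$. Apply Lemma 7 to $B$, with $g_1,\dots,g_M$ as the last basis vectors.

The direct sum of the three PVMs acts on $\ell^2(I)$. Its diagonal on $I\setminus R$ is $p$. For $i\in G\subset R$ and $j\ne o$, its diagonal entry is $q_{ij}+\theta_Gc_j=p_{ij}$, and the entry for $o$ follows by summing. ∎

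**Remark 8.** Some hypothesis like $\beta\ge C_k$ is needed. Let $a_1=\frac13$, and let $a_2,\dots,a_n\in(0,\frac13]$ have sum $\frac23$. Then $p_i=(a_i,a_i,a_i,1-3a_i)$ satisfies (K).

A PVM with this diagonal exists exactly when $\sum a_iy_iy_i^*=I_3$ for some vectors $y_i$ with unimodular entries. Normalize $y_1=(1,1,1)$. The other $y_i$ must then be orthogonal to $y_1$, so each is a multiple of $(1,\omega,\omega^2)$ or $(1,\omega^2,\omega)$, where $\omega=e^{2\pi i/3}$. Hence the PVM exists exactly when $a_2,\dots,a_n$ split into two sets of equal sum. This is the NP-complete partition problem.

## 5. Proof of Theorem D

Write $X=\{\lambda_1,\dots,\lambda_k\}$ and $\pi(v)=\sum v_j\lambda_j$. A *lift* of $z\in\Pi$ is a point of $\Delta_k\cap\pi^{-1}(z)$. Then $d\in\mathcal D(N)$ exactly when some sequence $p$ of lifts is the diagonal of a PVM and has $\sum_np_{nj}=\infty$ for every $j$.

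Write $d_n$ as a convex combination of the centroid $g$ of $X$ and a boundary point. This gives a lift $p_n^0$ all of whose entries are at least
$$\mu_n=\epsilon\operatorname{dist}(d_n,\partial\Pi),\qquad\epsilon=1/(k\operatorname{diam}\Pi).$$
If $b(d)=\infty$, then $\beta(p^0)=\infty$. So (K) holds trivially, all column sums are infinite, and Theorem C applies.

Now let $b(d)<\infty$, and let $p_n'$ be the unique lift of $d_n'$. Every lift $p_n$ of $d_n$ satisfies $\|p_n-p_n'\|\le C|d_n-d_n'|$, with $C$ depending only on $X$. Indeed, an affine function that vanishes on the chosen side and is positive at the other vertices bounds the weights of those vertices. The two remaining weights are then determined up to an error of the same order.

So every sequence of lifts is an $\ell^1$ perturbation of $p'$. In particular, its column sums are all infinite exactly when (a) holds. Also, $p(S)$ is critical exactly when $S$ is a union of components of the graph of active sides.

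Let $H=\{v\in\mathbb R^k:\sum v_j=0\}$ and $H_{\mathbb Z}=H\cap\mathbb Z^k$. Let $W$ be spanned by the vectors $\delta_j-\delta_{j'}$ of the active sides, and let $\hat x_n$ be the lift of $x_n$. The series
$$\sigma(p)=\sum_n(p_n-\hat x_n)$$
converges absolutely in $H/W$. Condition (K) says exactly that $\sigma(p)\in H_{\mathbb Z}+W$. Since $\pi(H_{\mathbb Z})=\Lambda$ and $\pi(W)=V$, condition (b) is necessary.

Suppose $\Lambda$ is discrete. It then has rank two, so $H_{\mathbb Z}\cap\ker\pi$ is a full lattice in $H\cap\ker\pi$. If (b) holds, there is therefore $v\in H\cap\ker\pi$ with
$$\sigma(p^0)-v\in H_{\mathbb Z}+W,\qquad\|v\|_\infty\le\rho,$$
where $\rho$ depends only on $X$. Assume $\epsilon b(d)\ge\rho+C_k$. Then
$$p_n=p_n^0-\frac{\mu_n}{\epsilon b(d)}\,v$$
is a sequence of lifts that satisfies (K), and $\beta(p)\ge\epsilon b(d)-\rho\ge C_k$. Theorem C and (a) give $d\in\mathcal D(N)$.

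Finally suppose $\Lambda$ is not discrete. Let $n$ be a large multiple of $k$, and let $\gamma\in\Lambda$ be small. Let $d$ consist of $g+\gamma$, then $n-1$ copies of $g$, then each vertex infinitely often. Conditions (a) and (b) hold, and $b(d)$ is as large as we please.

If $d\in\mathcal D(N)$, the basis vectors belonging to vertices are eigenvectors. So the first $n$ basis vectors span a reducing subspace, and $ng+\gamma$ is a sum of $n$ elements of $X$. Only finitely many of the infinitely many small $\gamma\in\Lambda$ have this property. ∎

## 6. Proof of Theorem E

We encode the equilibrium stresses of a planar framework, in Maxwell's sense, in the diagonal problem. We then compute with those stresses, in the spirit of Mnëv's universality theorem.

### 6.1. The normal matrix of a framework

Put $\zeta=e^{i\pi/3}$, $\rho=i\sqrt3=\zeta+\zeta^2$ and $\epsilon=1/20$. Let $\Gamma$ be a finite set of edges of the triangular lattice $2\mathbb Z[\zeta]$. For an edge $e=\{v,w\}$ and real $t$, put
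$$u_{ve}=(w-v)/2,\qquad\mu_{ve}(t)=v+u_{ve}(1+\rho t).$$
This parametrizes the perpendicular bisector of $e$, and $\mu_{we}(t)=\mu_{ve}(-t)$. On $K_e=\mathbb C^2$ put $N_e=\operatorname{diag}(\mu_{ve}(\epsilon),\mu_{ve}(-\epsilon))$. Then $N=\bigoplus_eN_e$ is normal with simple spectrum.

A function $t:\Gamma\to\mathbb R$ is *balanced at $v$* if $\sum_{e\ni v}t_eu_{ve}=0$. Fix a function $t^0$ that is balanced at every vertex of degree greater than one. Let $d$ be a concatenation of lists $d^v\in\mathbb C^{\deg v}$ such that
$$\text{the entries of $d^v$ have sum }\sum_{e\ni v}\mu_{ve}(t_e^0).\tag{3}$$

**Lemma 9.** *We have $d\in\mathcal D(N)$ if and only if there is $t:\Gamma\to[-\epsilon,\epsilon]$ such that*
$$d^v\in\mathcal D\big(\operatorname{diag}(\mu_{ve}(t_e))_{e\ni v}\big)\quad\text{for every }v.\tag{4}$$
*Any such $t$ has $t-t^0$ balanced everywhere.*

*Proof.* The last assertion follows by taking traces. Given $t$, choose a basis of each $K_e$ in which $N_e$ has diagonal $(\mu_{ve}(t_e),\mu_{we}(t_e))$. Give one vector to each endpoint. The compression of $N$ to the vectors given to $v$ is the matrix in (4). This proves sufficiency.

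Conversely, let $d$ be a diagonal, and let $Q_v$ project onto the basis vectors belonging to $d^v$. Consider the real affine functions $a_v(z)=|z-v|^2-|z|^2$, and put $\phi=\min_va_v$. At either eigenvalue of $N_e$, the minimum is attained exactly at the two endpoints of $e$.

For $e=\{v,w\}$ and every real $t$,
$$a_v(\mu_{ve}(t))+a_w(\mu_{we}(t))=a_v(\mu_{ve}(t))+a_v(\mu_{ve}(-t))=\operatorname{tr}\phi(N_e).$$
By (3), $\sum_v\operatorname{tr}\big(Q_v(a_v-\phi)(N)\big)=0$. Each $(a_v-\phi)(N)$ is positive, so $Q_v$ is supported on $\bigoplus_{e\ni v}K_e$.

Distinct edges share at most one vertex, and $\sum_vQ_v=1$. Hence every block of $Q_v$ between distinct edges vanishes, and $Q_v=\bigoplus_{e\ni v}Q_{ve}$.

Put $f_{ve}=\operatorname{rank}Q_{ve}-1=-f_{we}$. Counting dimensions gives $\sum_{e\ni v}f_{ve}=0$, so $f$ vanishes at leaves. At other vertices, comparing $\operatorname{tr}Q_vN$ with (3) gives
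$$\Big|\sum_{e\ni v}f_{ve}u_{ve}\Big|\le6\sqrt3\,\epsilon<1.$$
This sum lies in $\mathbb Z[\zeta]$, so it is zero.

If $f\ne0$, take an extreme point $v$ of the convex hull of the edges on which $f\ne0$. No two of these edges at $v$ are opposite, so there are at most three. Their directions are distinct points of a circle, hence affinely independent. This contradicts $\sum f_{ve}=\sum f_{ve}u_{ve}=0$.

So every $Q_{ve}$ has rank one. Defining $t_e$ by $\operatorname{tr}Q_{ve}N_e=\mu_{ve}(t_e)$ gives (4). ∎

We use two kinds of vertices. At an *ordinary* vertex, $d^v$ is the constant list determined by (3). By the Fourier basis, (4) then says only that $t-t^0$ is balanced at $v$.

A *gate* is a vertex of degree six with a chosen sixth root of unity $u$. Its list consists of $v+u\rho/3$ and $v-u\rho/3$, each three times. This satisfies (3). Define
$$g(r,s,s')=s-s'+3r(s+s').$$

**Lemma 10.** *Suppose that, at a gate, $t$ takes the values $r,s,s'\in[-\epsilon,\epsilon]$ in the directions $\pm u,\pm\zeta u,\pm\zeta^2u$ respectively. Then (4) at this gate implies $g(r,s,s')\ge0$, and is implied by $g(r,s,s')=0$.*

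*Proof.* Normalize $v=0$ and $u=1$. The eigenvalues are $\pm\mu_1,\pm\mu_2,\pm\mu_3$, where $\mu_1=1+\rho r$, $\mu_2=\zeta(1+\rho s)$ and $\mu_3=\zeta^2(1+\rho s')$. We have
$$\mu_2+\mu_3-\rho=-\tfrac32(s+s')+\tfrac\rho2(s-s').$$
The functional $\ell(z)=\operatorname{Im}(\bar\mu_1z)$ vanishes at $\mu_1$ and is positive at $\mu_2$ and $\mu_3$. If (4) holds, three diagonal entries sum to $\rho$, so
$$0\le\ell(\mu_2+\mu_3-\rho)=\tfrac{\sqrt3}2\,g(r,s,s').$$

If $g=0$, then $\rho=\mu_2+\mu_3+y\mu_1$ with $y=\frac32(s+s')\in[-1,1]$. Change basis in the $\pm\mu_1$ block to obtain diagonal entries $\pm y\mu_1$. We get two complementary compressions $\pm\operatorname{diag}(y\mu_1,\mu_2,\mu_3)$, of traces $\pm\rho$. Use the Fourier basis in each. ∎

### 6.2. Wiring

**Proposition 11.** *Consider a finite system of conditions of the forms*
$$x_a=\xi_l,\qquad x_a+x_b=x_c,\qquad g(x_a,x_b,x_c)\ge0,$$
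*where each input equation has its own real parameter $\xi_l$. One can construct, in polynomial time, a framework $\Gamma$ and an injective affine map $\xi\mapsto d(\xi)$ such that:*

1. *if $d(\xi)\in\mathcal D(N)$, the system has a real solution;*
2. *if the system has a solution with all $|x_a|\le\epsilon/2$ and equality in all its inequalities, then $d(\xi)\in\mathcal D(N)$.*

*Proof.* All lines below are lattice lines, in the directions $1,\zeta,\zeta^2$.

*Lines and hubs.* Draw the following lines, and mark on them lattice points called *hubs*:

* for each variable, a line with one hub;
* for each input equation, a line with no hub;
* for each addition, a line with two hubs;
* for each inequality, three concurrent lines with one hub each.

Through each hub draw the other two lines, which we call its *auxiliary* lines.

Make these choices successively so that all lines are distinct, and the only triple points are the hubs and the concurrency points of the inequalities. Each choice has to avoid only polynomially many lines or points, so the coordinates can be polynomially bounded. Then dilate the picture by $3$.

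*Ties.* Let $\ell$ be a line belonging to a condition. It crosses two of the three lines through the hub of a variable $x_a$. To *tie $\ell$ to $x_a$*, add at each of these two crossings the two edges in the missing directions $\pm u$, and make the crossing a gate with this $u$. Because of the dilation, the added edges end in leaves. Make the following ties.

* For $x_a=\xi_l$, tie the input line to $x_a$.
* For $x_a+x_b=x_c$, tie one auxiliary line of each of its two hubs to $x_a$ and $x_b$ respectively. Tie the line through both hubs to $x_c$.
* For an inequality, tie its lines in the directions $1,\zeta,\zeta^2$ to $x_a,x_b,x_c$ respectively. Make their common point a gate with $u=1$.

*Closing the lines.* Cut each input line one edge beyond its extreme crossings. Choose a disc containing these segments, all crossings and all added edges.

For each hub $h$, draw a regular lattice hexagon centred at $h$, with corners on the three lines through $h$. Choose the hexagons disjoint, nested and surrounding the disc; radii of polynomial size suffice. Cut each line that contains a hub at the outermost of the hexagons of its own hubs.

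The resulting edges form $\Gamma$. All vertices not declared gates are ordinary. Let $t^0$ equal $\xi_l$ on the $l$-th input segment and zero elsewhere. This determines $d(\xi)$. It is affine in $\xi$, and its entries at the ends of the input segments recover $\xi$.

*The balanced functions.* Assign a real number $y_h$ to each hub. Put $-y_h$ on the sides of its hexagon and $y_h$ on the three long diagonals, and sum over $h$. This gives a function that is balanced everywhere. We claim that there are no others.

Let a function be balanced everywhere, and extend it by zero to missing edges. It vanishes on edges ending in leaves. At a vertex, let $J_0,J_1,J_2$ be its jumps in the three directions. Balance says $J_0+J_1\zeta+J_2\zeta^2=0$, so if one jump vanishes, all do. Hence jumps can occur only at corners of hexagons, at hubs and at concurrency points.

At a corner, balance forces the two adjacent sides to carry the same value. Call this common value $-y_h$ on the hexagon of $h$. Balance also forces the value on the line through the corner to increase by $y_h$ on passing inward. Each line containing a hub therefore enters the disc with the same value from both ends.

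An auxiliary line can jump inside the disc only at its hub, so it does not jump there. Thus there are no jumps at hubs. The same argument then excludes jumps at concurrency points. This proves the claim.

*Conclusion.* Suppose $t-t^0$ is balanced everywhere. Inside the disc, an input line then carries $\xi_l$, and every other line carries the sum of $y_h$ over its hubs. Define $x_a$ to be the value $y_h$ at the hub of that variable.

The two gates of a tie have $r=0$. By Lemma 10 they impose $t_\ell\ge x_a$ and $x_a\ge t_\ell$, where $t_\ell$ is the value on the tied line. The remaining gates impose the given inequalities. Lemma 9 now gives assertion 1.

For assertion 2, give each hub the value of its corresponding variable. The resulting function $t$ satisfies $|t|\le\epsilon$, and $g=0$ at every gate. Lemmas 9 and 10 give $d(\xi)\in\mathcal D(N)$. ∎

### 6.3. Polynomial equations

Call a system of equations of the forms $x=\text{constant}$, $x+y=z$ and $xy=z$ *bounded by $B\ge1$* if all its real solutions have coordinates in $[-B,B]$.

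Given such a system, substitute $x'=\delta x$, where $\delta=\epsilon/(8B)$. A product equation becomes the pair $x'y'=w$ and $\delta z'=w$, where $\delta$ is treated as a variable fixed by an input equation. Next replace each product equation $xy=z$ by the two inequalities
$$g(x,\,3z-y,\,-3z-y)\ge0,\qquad g(x,\,y-3z,\,y+3z)\ge0.$$
Their left sides are $\pm6(z-xy)$. Their linear arguments are built from additions, using new variables and the constant $0$.

We obtain an equivalent system of the form in Proposition 11. Every solution has coordinates of modulus at most $4\delta B=\epsilon/2$ and gives equality in all inequalities. So solvability is equivalent to $d\in\mathcal D(N)$.

*Universality.* By the finiteness theorem [BCR, §2.7], a compact semialgebraic set can be written as a finite union
$$\Sigma=\bigcup_a\{x:f_{ab}(x)\ge0\text{ for all }b\},$$
with finitely many polynomials $f_{ab}$. For large $R$, it is the projection of the compact set defined by
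$$\prod_a\sum_b\big(f_{ab}(x)-u_{ab}^2\big)^2=0,\qquad u_0^2+\sum_{a,b}u_{ab}^2=R^2.$$
Introducing a variable for each intermediate sum and product gives a bounded system. Convert it as above, and add the inputs $x_a'=\delta\xi_a$ for $a\le m$. With all other inputs fixed, Proposition 11 gives the first assertion of Theorem E.

*Complexity.* The problem lies in $\exists\mathbb R$, since it asks for a unitary matrix satisfying quadratic equations. By [AAM], it is $\exists\mathbb R$-complete to decide whether a system of equations $x=1$, $x+y=z$, $xy=1$ has a solution with all variables in $[\frac12,2]$.

For each variable add the equations $x=\frac12+u^2$ and $x+u'^2=2$, with new variables $u,u'$. This gives a system bounded by $2$. Our construction converts it in polynomial time to a pair $(\lambda,d)$ with entries in $\mathbb Q+\mathbb Q\,i\sqrt3$. Dividing all imaginary parts by $\sqrt3$ preserves the diagonal relation and puts the entries in $\mathbb Q[i]$. ∎
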